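\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Orthogonal restriction varieties have rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restriction varieties are subvarieties of orthogonal Grassmannians defined by rank conditions with respect to a flag that need not be isotropic. They occur as the intermediate steps of the geometric branching rule for the orthogonal group. We prove that all of them are normal and Cohen--Macaulay with rational singularities. Consequently, their classes in $K$-theory expand in the Schubert basis with alternating signs. We also give numerical conditions on a flag in an orthogonal or symplectic space which guarantee that a Schubert variety meets the isotropic Grassmannian in varieties with rational singularities.
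\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric or skew-symmetric form, and let $IG(k,V)$ be the Grassmannian of isotropic $k$-planes. A chain of subspaces $W_\bullet=(W_1\subseteq\cdots\subseteq W_k)$ determines the locus
\[
\Sigma(W_\bullet)=\{\Lambda\in IG(k,V) \mid \dim(\Lambda\cap W_j)\geq j \text{ for all } j\}.
\]
For a symmetric form, a {\em restriction variety} is an irreducible component of $\Sigma(W_\bullet)$, where the radicals of the $W_j$ are nested and both the chain and the component are subject to the conditions of Definition~\ref{def:restriction}. Coskun \cite{Co} introduced these varieties to compute the map on cohomology induced by the inclusion $IG(k,V)\subset G(k,V)$. They interpolate between the intersections of $IG(k,V)$ with general Schubert varieties of $G(k,V)$ and the Schubert varieties of $IG(k,V)$.

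The varieties at the two extremes have rational singularities. For Schubert varieties this is classical \cite{BK}, and for general intersections it follows by Kleiman transversality \cite{Kl,Br1}. A theorem of Brion \cite{Br2} covers the restriction varieties whose cohomology class is multiplicity-free. The closest earlier work on the general case is that of Adal\i\ \cite{Ad}, who constructed resolutions of restriction varieties and used them to study the singular loci. To our knowledge, it has remained open whether restriction varieties are normal or Cohen--Macaulay. The answer is negative for some closely related varieties, such as orbit closures of the orthogonal group in the flag variety \cite{Pin}. Our main theorem settles the question.

\begin{theorem}\label{main-1}
Every restriction variety in an orthogonal Grassmannian has rational singularities. In particular, it is normal and Cohen--Macaulay.
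\end{theorem}

Brion \cite[Theorem 1]{Br1} proved that the structure sheaf of a subvariety of $G/P$ with rational singularities expands in the Schubert basis with alternating signs. Hence the positivity of the cohomology classes computed in \cite{Co} extends to $K$-theory.

\begin{corollary}
Let $X$ be an orthogonal restriction variety, and write $[\OO_X]=\sum_w c_w[\OO_{X_w}]$ in the Schubert basis of the Grothendieck group of either $IG(k,V)$ or $G(k,V)$. Then $(-1)^{\dim X-\dim X_w}c_w\geq 0$ for every $w$.
\end{corollary}

Most of the proof applies to both kinds of forms and does not require nested radicals. To state the result in this generality, let $d_i=\dim W_i$, and let $s$ be the number of indices $i$ for which $W_i$ is isotropic. Let $E=E(W_\bullet)$ be the set of pairs $(i,j)$ with $i\leq j$ such that $W_i$ is not orthogonal to $W_j$. If the form is skew-symmetric, we omit the pairs $(i,i)$. Set
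\[
x_j=\#\{i\leq j \mid W_i\perp W_j\},\qquad
\delta_i=d_i-(i-1)-\#\{h<i\mid (h,i)\in E\}.
\]
For $(i,j)\in E$, set
\[
\rho_{ij}=\dim(W_i\cap W_j^\perp)-x_j,
\]
and let $w_{ij}$ be the number of pairs $(i,j')\in E$ with $j'\leq j$, where the pair $(i,i)$ is counted twice if it is present. Consider the following two conditions.
\begin{itemize}
\item[(A)] We have $\delta_i\geq 1$ for all $i$, and $\delta_i>\rho_{ij}+w_{ij}$ for every $(i,j)\in E$ with $\rho_{ij}>0$.
\item[(B)] For $i\leq s<j$, one of the subspaces $W_i$ and $W_{s+1}\cap W_j^\perp$ contains the other.
\end{itemize}

\begin{theorem}\label{main-2}
Let the form on $V$ be symmetric or skew-symmetric. If $W_\bullet$ satisfies {\rm (A)} and {\rm (B)}, then every irreducible component of $\Sigma(W_\bullet)$ has rational singularities.
\end{theorem}

Example~\ref{ex:nonnormal} shows that the strict inequality in (A) cannot be replaced by a weak one. Restriction varieties need not satisfy (A), so Theorem~\ref{main-1} requires a further argument. We do not treat restriction varieties in partial flag varieties, and we do not claim that Theorem~\ref{main-2} covers all the symplectic restriction varieties of \cite{CoSp}.

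In Section~\ref{s:frames}, we show that under (A) the isotropic frames adapted to $W_\bullet$ form a complete intersection with rational singularities. In Section~\ref{s:projection}, we realize the corresponding variety of flags as a zero locus in a Schubert variety for a larger group. This lets us project to the Grassmannian and prove Theorem~\ref{main-2}. In Section~\ref{s:restriction}, we prove Theorem~\ref{main-1}.

\section{The singularities of varieties of isotropic frames}\label{s:frames}

We work over $\CC$. A variety $X$ has {\em rational singularities} if $Rf_*\OO_{\widetilde X}=\OO_X$ for one, and hence every, resolution $f:\widetilde X\to X$. Such a variety is normal and Cohen--Macaulay. We use the same term for a disjoint union of such varieties, possibly empty. We need two standard theorems.

\begin{theorem}[Elkik, {\cite[Th\'eor\`eme 2]{El}}]\label{elkik}
If an effective Cartier divisor in a scheme $X$ of finite type has a rational singularity at $p$, then $X$ has rational singularities near $p$.
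\end{theorem}

\begin{theorem}[Kov\'acs, {\cite[Theorem 1]{Ko}}]\label{kovacs}
Let $f:X'\to X$ be a proper morphism of varieties. If $X'$ has rational singularities and $\OO_X\to Rf_*\OO_{X'}$ has a left inverse, then $X$ has rational singularities.
\end{theorem}

We will use them in the following form.

\begin{lemma}\label{descent}
Let $A$ have rational singularities, let $f:\widetilde A\to A$ be a resolution, and let $g:\widetilde A\to B$ be a smooth morphism with $B$ smooth. Let $h_1,\dots,h_c$ be regular functions on $A$. Suppose that their zero scheme in each fiber of $g$ has pure codimension $c$ and rational singularities. Then their zero scheme $Z\subset A$ has pure codimension $c$ and rational singularities.
\end{lemma}

\begin{proof}
Let $\widetilde Z=f^{-1}(Z)$. At any point of $\widetilde Z$, the $h_i$ together with local coordinates on $B$ form a regular sequence. Repeated application of Theorem~\ref{elkik} shows that $\widetilde Z$ has rational singularities.

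Let $\mathcal K$ be the Koszul complex of the $h_i$ on $A$. Then $f^*\mathcal K$ resolves $\OO_{\widetilde Z}$, and the projection formula gives $Rf_*\OO_{\widetilde Z}\cong\mathcal K$. The left side has cohomology only in nonnegative degrees, and the right side only in nonpositive degrees. Hence the $h_i$ form a regular sequence along $Z$, and $Rf_*\OO_{\widetilde Z}=\OO_Z$. In particular $Z$ is normal, and Theorem~\ref{kovacs} applies to each of its connected components.
\end{proof}

\begin{definition}
Let $Z(W_\bullet)$ be the scheme of linearly independent tuples $(v_1,\dots,v_k)\in W_1\times\cdots\times W_k$ satisfying
\[
\pair{v_i}{v_j}=0\quad\text{for all }(i,j)\in E.
\]
Let $Y(W_\bullet)$ be the scheme of isotropic flags $\Lambda_1\subset\cdots\subset\Lambda_k$ with $\dim\Lambda_j=j$ and $\Lambda_j\subseteq W_j$.
\end{definition}

Taking spans makes $Z(W_\bullet)$ a principal bundle over $Y(W_\bullet)$ for the group of invertible triangular matrices. The map $\pi(\Lambda_\bullet)=\Lambda_k$ sends $Y(W_\bullet)$ onto $\Sigma(W_\bullet)$. The {\em expected dimension} of $Z(W_\bullet)$ is $\sum d_i-\#E$, and that of $Y(W_\bullet)$ is smaller by $k(k+1)/2$. Every component has at least the expected dimension.

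We first study the equations that involve $v_1$. The method of degenerating the equations and applying Elkik's theorem is used in the same way in \cite{AA}.

\begin{lemma}\label{model}
Let $\eta\in\{0,1\}$, and let $d,b_1,\dots,b_p$ be positive integers with $b_h+h+2\eta<d$ for all $h$. In the affine space with coordinates $z_1,\dots,z_d$ and $y_{h,a}$, let $C$ be defined by
\[
\sum_{b_h<a\leq d}z_ay_{h,a}=0\qquad(1\leq h\leq p).
\]
If $\eta=1$, fix $0\leq b_0\leq d-3$ and impose also the equation
\[
z_dz_{d-1}+\sum_{b_0<a\leq d-2}z_a^2=0.
\]
Then $C$ is irreducible of codimension $p+\eta$ and has rational singularities.
\end{lemma}

\begin{proof}
Put $a_h=d-2\eta-h$, so that $a_h>b_h$. In the $h$th equation, multiply all terms except those with $a\in\{a_h,d\}$ by a parameter $\tau$. In the last equation, if it is present, multiply the terms with $a<d-2$ by $\tau^2$. Over $\tau\neq0$, a rescaling of the coordinates identifies the resulting family with $C\times\CC^*$. The fiber over $\tau=0$ is the product of an affine space with the scheme $C_0$ defined by
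\[
z_{a_h}y_{h,a_h}+z_dy_{h,d}=0\quad(1\leq h\leq p),
\qquad z_dz_{d-1}+z_{d-2}^2=0\quad(\text{if }\eta=1).
\]

Forgetting the variables $z_{a_h}$ and $y_{h,a_h}$ maps $C_0$ to a normal variety. This map is a base change of the product of $p$ copies of $(z,y)\mapsto zy$. It is therefore flat, its fibers are reduced and Cohen--Macaulay, and its general fiber is smooth and irreducible. It follows that $C_0$ is an irreducible complete intersection which is regular in codimension one, hence normal. Since the equations are binomials, the dense open subset where no coordinate vanishes is an orbit of a torus acting on $C_0$. Thus $C_0$ is a normal toric variety and has rational singularities.

By Theorem~\ref{elkik}, the total space of the family is a complete intersection with rational singularities near the origin. Consequently, $C$ has these properties at its vertex. Since $C$ is a cone, it has them everywhere. Being normal and connected, $C$ is irreducible.
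\end{proof}

\begin{proposition}\label{frames}
If $W_\bullet$ satisfies {\rm (A)}, then $Z(W_\bullet)$ and $Y(W_\bullet)$ are pure of the expected dimension and have rational singularities.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $J=\{j\mid(1,j)\in E\}$. This is a final segment of $\{1,\dots,k\}$, possibly empty. For $j\in J$, put $R_j=W_1\cap W_j^\perp$. These subspaces decrease with $j$, and $\dim R_j=\rho_{1j}$. Let $A$ be the scheme of tuples $(v_1,\dots,v_k)\in\prod W_j$ with $v_1\neq0$ and $\pair{v_1}{v_j}=0$ for $j\in J$.

\smallskip
\noindent Step 1. We show that $A$ has codimension $\#J$ and rational singularities. Since $v_1\neq0$, an equation with $j\geq2$ and $R_j=0$ confines $v_j$ to a hyperplane. So $A$ is a vector bundle over the scheme obtained by dropping these vectors and equations. If $1\in J$ and $R_1=0$, that scheme is smooth.

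In all other cases, choose a basis of $W_1$ adapted to the $R_j$. If $1\in J$, choose it so that the quadratic form is as in Lemma~\ref{model}. The map $W_1/R_j\to W_j^*$ is injective, so in suitable coordinates on $W_j$ the equation $\pair{v_1}{v_j}=0$ reads $\sum_{a>\rho_{1j}}z_ay_{j,a}=0$. The inequalities (A) for $i=1$ are the hypotheses of Lemma~\ref{model}, with $\eta=1$ exactly when $1\in J$. This proves the claim, and shows that $A$ is irreducible in these cases.

\smallskip
\noindent Step 2. We resolve $A$ by a tower of the kind used in \cite{Ad}. Let $B$ parameterize a nonzero vector $v_1\in W_1$ together with a decreasing chain of isotropic subspaces $(T_j)_{j\in J}$ such that
\[
R_j\subset T_j\subseteq W_1,\qquad \dim T_j/R_j=1,\qquad v_1\in T_j.
\]
The first $T_j$ varies in a projective space or a smooth quadric. Each later one varies in a projective bundle, and $v_1$ varies in the complement of the zero section of a vector bundle. Hence $B$ is smooth.

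For $j\geq2$, let $H_j=W_j\cap T_j^\perp$ if $j\in J$, and let $H_j=W_j$ otherwise. In the first case $H_j$ is a hyperplane of $W_j$. Let $g:\widetilde A\to B$ be the vector bundle with fiber $H_2\times\cdots\times H_k$. The natural map $\widetilde A\to A$ is proper. It is an isomorphism over the dense open set where $v_1$ lies in no $R_j$, because there $T_j=R_j+\CC v_1$. So it is a resolution.

\smallskip
\noindent Step 3. Fix a point of $B$. The $H_j$ form an increasing chain, and $v_1$ lies in the radical of each of them. We claim that the chain $W'_j=H_j/\CC v_1$, for $2\leq j\leq k$, in $v_1^\perp/\CC v_1$ satisfies (A), and that $E(W'_\bullet)$ consists of the pairs of $E$ with $i\geq2$.

Let $2\leq i\leq j$. If $j\notin J$, then $H_i=W_i$ and $H_j=W_j$. So orthogonality is unaffected, and both $\dim(W_i\cap W_j^\perp)$ and $x_j$ drop by one. If $j\in J$, then $x_j=0$ and $H_j^\perp=W_j^\perp+T_j$. Since $T_j\subseteq H_i$, and $W_j^\perp$ is orthogonal to $W_1$, we get
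\[
H_i\cap H_j^\perp=T_j+(W_i\cap W_j^\perp).
\]
The two summands meet in $R_j$. Hence $W'_i\cap (W'_j)^\perp$ has the same dimension as $W_i\cap W_j^\perp$. If $(i,j)\in E$, this dimension is $\rho_{ij}<\delta_i\leq\dim W'_i$, so $W'_i$ is not orthogonal to $W'_j$. This determines $E(W'_\bullet)$. It also shows that, after shifting the indices by one, the numbers $\delta_i$, $\rho_{ij}$ and $w_{ij}$ are unchanged. The claim follows.

Now restrict $A$ and $\widetilde A$ to linearly independent tuples. On a fiber of $g$, the equations $\pair{v_i}{v_j}=0$ with $(i,j)\in E$ and $i\geq2$ cut out $Z(W'_\bullet)\times\CC^{k-1}$. By induction, this has the expected codimension and rational singularities. Lemma~\ref{descent} completes the proof.
\end{proof}

\section{Projection to the Grassmannian}\label{s:projection}

In this section, we pass from $Y(W_\bullet)$ to its image under $\pi$. We use the following criterion of Billey and Coskun, stated for projections of flag varieties.

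\begin{theorem}[{\cite[Theorem 3.3 and Remark 3.4]{BC}}]\label{criterion}
Let $\pi:G/P\to G/Q$ be a projection, and let $L$ be the pullback of an ample line bundle on $G/Q$. Let $Y\subset G/P$ be a closed subvariety with rational singularities. Suppose that for all sufficiently large $m$, the groups $H^i(Y,L^m)$ with $i>0$ vanish and $H^0(G/P,L^m)\to H^0(Y,L^m)$ is surjective. Then $\pi(Y)$ has rational singularities.
\end{theorem}

On a variety of isotropic flags, we write $\Lambda_i$ also for the tautological bundles, and we put $L=\det\Lambda_k^*$. Recall that Schubert varieties have rational singularities, and that every section of $L^m$ on a Schubert variety, for $m\geq0$, extends to the flag variety \cite[Chapter 3]{BK}.

\begin{lemma}\label{vanishing}
Let $S$ be a Schubert variety of isotropic flags $\Lambda_1\subset\cdots\subset\Lambda_k$. Let $a_1,\dots,a_\nu$ and $p_1,\dots,p_\nu$ be nonnegative integers with $a_t+p_t\leq k$. Then for $i>0$ and $m\geq\nu$,
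\[
H^i\Big(S,\ L^m\otimes\bigotimes_{t=1}^\nu{\textstyle\bigwedge^{p_t}}(\Lambda_k/\Lambda_{a_t})\Big)=0.
\]
\end{lemma}

\begin{proof}
We may assume that $a_1\geq\cdots\geq a_\nu$. Let $S'$ parameterize sequences of flags $\Lambda^0_\bullet,\dots,\Lambda^\nu_\bullet$ such that $\Lambda^0_\bullet\in S$ and $\Lambda^t_i=\Lambda^{t-1}_i$ for $i\leq a_t$ and for $i=k$. This is a tower of flag bundles over $S$. By the ordering, $\Lambda^t_{a_t}=\Lambda^0_{a_t}$. The Borel--Weil--Bott theorem, applied to each stage, shows that the bundle in the statement is the derived direct image of the globally generated line bundle
\[
M=L^{m-\nu}\otimes\bigotimes_{t=1}^\nu\det(\Lambda^t_{k-p_t})^*.
\]

The variety $S'$ has rational singularities. It is resolved by the Bott--Samelson variety obtained by concatenating reduced words for $S$ and for the fibers of the stages. It remains to use the well-known fact that a globally generated line bundle on a Bott--Samelson variety, for an arbitrary word, has no higher cohomology. Indeed, on such a variety $-K=\partial+D$, where $D$ is globally generated and $\partial$ is a simple normal crossings divisor \cite[Section 2.2]{BK}. Moreover, $\partial$ is the support of an effective ample divisor $H$. Writing
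\[
M=K+(\partial-\epsilon H)+(\epsilon H+D+M)
\]
for a small rational $\epsilon>0$, we conclude by Kawamata--Viehweg vanishing.
\end{proof}

We next enlarge $V$ so that $W_\bullet$ is cut out by a flag of isotropic and coisotropic subspaces.

\begin{notation}\label{enlarge}
Assume (B). If $s=k$, put $N=0$, $\widehat V=V$ and $\widehat W_\bullet=W_\bullet$. Otherwise, let $N$ be the quotient of $W_{s+1}^\perp$ by its radical, equipped with the negative of the induced form. Let $\widehat V$ be the orthogonal sum $V\oplus N$. For $j>s$, let $\Gamma_j\subset\widehat V$ be the graph of the natural map $W_j^\perp\to N$, and put $\Gamma_{k+1}=0$. The $\Gamma_j$ are isotropic and decrease with $j$, and
\[
\Gamma_j\cap V=W_{s+1}\cap W_j^\perp\qquad(s<j\leq k).
\]
For $i\leq s$, let $j(i)$ be the least $j$ such that $W_j$ is not orthogonal to $W_i$, or $k+1$ if there is none. Define
\[
\widehat W_i=W_i+\Gamma_{j(i)}\quad(i\leq s),\qquad
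\widehat W_j=\Gamma_j^\perp\quad(j>s).
\]
\end{notation}

\begin{lemma}\label{ambient}
The subspaces $\widehat W_i$ form a chain with $\widehat W_i\cap V=W_i$ and $E(\widehat W_\bullet)\subseteq E(W_\bullet)$. Every irreducible component of $Y(\widehat W_\bullet)$ is a Schubert variety.
\end{lemma}

\begin{proof}
For $j>s$, we have $\Gamma_j^\perp\cap V=W_j$. For $i\leq s$, the subspace $\Gamma_{j(i)}\cap V$ is contained in $W_i$ by (B), so $\widehat W_i\cap V=W_i$.

The subspaces $\widehat W_i$ with $i\leq s$ are isotropic and increase with $i$. Moreover, $\widehat W_i\subseteq\Gamma_j$ for $s<j<j(i)$, and $\widehat W_i\supseteq\Gamma_j$ for $j\geq j(i)$. This proves the assertions about the chain and about $E$. It also shows that these $\widehat W_i$ and the $\Gamma_j$ belong to a single isotropic flag. A Borel subgroup fixing that flag preserves each component of $Y(\widehat W_\bullet)$.
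\end{proof}

The next proposition is stated in the generality needed in Section~\ref{s:restriction}.

\begin{proposition}\label{project}
Assume {\rm (B)}. Let $Y_0$ be an irreducible component of $Y(W_\bullet)$, and let $S$ be an irreducible component of $Y(\widehat W_\bullet)$ containing $Y_0$. Suppose that:
\begin{enumerate}
\item $Y_0$ has rational singularities, and $Y(W_\bullet)$ is generically reduced along $Y_0$;
\item the set $S\cap Y(W_\bullet)$ lies in a closed set $Y^+$ which has the expected dimension of $Y(W_\bullet)$ and has $Y_0$ as a connected component.
\end{enumerate}
Then $\pi(Y_0)$ has rational singularities.
\end{proposition}

\begin{proof}
Let $N_i$ be the image of $\widehat W_i$ in $N$. On $S$, let $F$ be the bundle of linear maps $\Lambda_k\to N$ that send each $\Lambda_i$ into $N_i$. A basis of $N$ adapted to the $N_i$ gives
\[
F\cong\bigoplus_{t=1}^{\dim N}(\Lambda_k/\Lambda_{a_t})^*
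\]
for certain integers $a_t$. The rank of $F$ is $\sum\dim N_i=\sum(\dim\widehat W_i-d_i)$. The projection $\widehat V\to N$ defines a section of $F$, whose zero scheme $S_0$ is a closed subscheme of $Y(W_\bullet)$ containing $Y_0$.

By Lemma~\ref{ambient}, $\dim S$ exceeds the expected dimension of $Y(W_\bullet)$ by at least the rank of $F$. By (2), $S_0$ therefore has codimension at least the rank of $F$. Since $S$ is Cohen--Macaulay, the section is regular and $S_0$ is Cohen--Macaulay. By (2), $Y_0$ is the support of a connected component of $S_0$. By (1), that component is generically reduced, and so it equals $Y_0$ as a scheme.

The Koszul complex $\bigwedge^\bullet F^*$ resolves $\OO_{S_0}$. By Lemma~\ref{vanishing}, its terms have no higher cohomology after twisting by $L^m$ with $m\geq\dim N$. Hence $L^m$ has no higher cohomology on $S_0$, and $H^0(S,L^m)\to H^0(S_0,L^m)$ is surjective. Both statements pass to the connected component $Y_0$. Since sections on $S$ extend to the flag variety of $\widehat V$, Theorem~\ref{criterion} applies.
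\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Each component of $\Sigma(W_\bullet)$ is the image of a component of $Y(W_\bullet)$. By Proposition~\ref{frames}, the components of $Y(W_\bullet)$ are disjoint, reduced, of the expected dimension, and have rational singularities. Apply Proposition~\ref{project} with $Y^+=Y(W_\bullet)$.
\end{proof}

\section{Singularities of orthogonal restriction varieties}\label{s:restriction}

From now on the form is symmetric. For $j>s$, let $K_j=W_j\cap W_j^\perp$ and $r_j=\dim K_j$. Then $x_j$ is the number of indices $i\leq s$ with $W_i\subseteq K_j$. Put
\[
\rho_j=r_j-x_j,\qquad
e_j=d_j-r_j-2(j-1-x_j)=d_j+r_j-2\rho_j-2(j-1).
\]

\begin{definition}\label{def:restriction}
Let $0\neq W_1\subsetneq\cdots\subsetneq W_k$ satisfy the following conditions.
\begin{itemize}
\item[(R1)] We have $K_{s+1}\supseteq\cdots\supseteq K_k$, and these subspaces together with $W_1,\dots,W_s$ are totally ordered by inclusion.
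\item[(R2)] We have $d_i\neq r_j+1$ for $i\leq s<j$.
\item[(R3)] We have $e_j\geq2$ for $j>s$.
\item[(R4)] If $l>s+1$ and $r_{l-1}=r_l>x_l$, then $d_l=d_{l-1}+1$ and $d_j+r_j=d_{l-1}+r_{l-1}$ for all $s<j<l$.
\end{itemize}
A {\em restriction variety} is the closure of an irreducible component of
\[
\{\Lambda\in IG(k,V)\mid \dim(\Lambda\cap W_j)=j\text{ for all }j,\
\dim(\Lambda\cap K_j)=x_j\text{ for }j>s\}.
\]
\end{definition}

In the notation of \cite[Section 4]{Co}, the spaces $W_1,\dots,W_s$ are the linear spaces $L_\bullet$, and $W_{k-i+1}$ is the span of the $i$th quadric. Conditions (R1)--(R4) are among the conditions imposed there on an admissible sequence. We will not need the others. The choice of a component is the marking.

The locus in Definition~\ref{def:restriction} is open in $\Sigma(W_\bullet)$. Hence a restriction variety is a component of $\Sigma(W_\bullet)$, and for every $l>s$ it meets the open set
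\[
\Omega_l=\{\Lambda\in IG(k,V)\mid\dim(\Lambda\cap K_l)\leq x_l\}.
\]
Condition (R1) implies (B), because it gives $W_{s+1}\cap W_j^\perp=K_j$. It also implies that $d_j+r_j$ is nondecreasing. Indeed, for $s<j<l$, the space $W_j$ lies in $W_l\cap K_j^\perp$, which has dimension $d_l+r_l-r_j$.

\begin{lemma}\label{numerical}
Let $W_\bullet$ be a weakly increasing chain satisfying {\rm (R1)}, {\rm (R3)} and $d_i\geq i$ for all $i$. Suppose that for every $j>s$ with $\rho_j>0$:
\begin{enumerate}
\item $e_j\geq3$;
\item $\rho_{j-1}>\rho_j$ if $j>s+1$;
\item $d_i-i>\rho_j$ for $x_j<i\leq s$.
\end{enumerate}
Then $W_\bullet$ satisfies {\rm (A)}.
\end{lemma}

\begin{proof}
We have $\delta_i=d_i-i+1$ for $i\leq s$, and $\delta_i=e_i+\rho_i$ for $i>s$. In both cases $\delta_i\geq1$. By (R1), $\rho_{ij}=\rho_j$ for all $(i,j)\in E$. Suppose that $\rho_j>0$. If $i>s$, then (1) and (2) give
\[
\delta_i-\rho_j\geq3+j-i>w_{ij}.
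\]
If $i\leq s$, let $j'$ be least with $(i,j')\in E$. Then (2) and (3) give
\[
\delta_i-\rho_j\geq\rho_{j'}-\rho_j+2\geq j-j'+2>w_{ij}.\qedhere
\]
\end{proof}

\begin{notation}
Let $W_\bullet$ be as in Definition~\ref{def:restriction}. For an integer $c\geq0$, put
\[
x(c)=\#\{i\leq s\mid d_i\leq c\},\qquad \rho(c)=c-x(c).
\]
Call $c$ {\em free} if $c+1\notin\{d_1,\dots,d_s\}$. The difference $\rho(c+1)-\rho(c)$ is $1$ if $c$ is free and $0$ otherwise. So $\rho$ is an increasing bijection from the free integers to the nonnegative integers. We have $\rho_j=\rho(r_j)$, and (R2) says that each $r_j$ is free. In particular,
\begin{equation}\label{free}
d_i-i=\rho(d_i)>\rho_j\qquad\text{for }x_j<i\leq s.
\end{equation}
\end{notation}

Thus only the first two hypotheses of Lemma~\ref{numerical} can fail. We will see that in either case some of the rank conditions are redundant on an open set.

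\begin{lemma}\label{redundant}
Let $l>s$. Let $K$ be an isotropic subspace of dimension $c$ with $K_l\subseteq K\subset W_l$, comparable under inclusion with each of $W_1,\dots,W_s$. Suppose that $\Lambda\in\Omega_l$ satisfies $\dim(\Lambda\cap W_i)\geq i$ for $i\leq s$ and for $i=l$. Then
\[
\dim(\Lambda\cap W_l\cap K^\perp)\geq l-\rho(c)+\rho_l.
\]
\end{lemma}

\begin{proof}
We have $\dim(\Lambda\cap K)\geq x(c)$. Hence $(\Lambda\cap K)+K_l$ has codimension at most $\rho(c)-\rho_l$ in $K$. This subspace is orthogonal to $\Lambda\cap W_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
Let $X$ be a restriction variety for $W_\bullet$.

\smallskip
\noindent Step 1. We first arrange that Lemma~\ref{numerical}(2) holds. Suppose that $\rho_{l-1}=\rho_l>0$. Then $r_{l-1}=r_l$, and (R4) shows that there is only one such $l$. Let $j_0>s$ be least such that $\rho_j=\rho_l+l-1-j$ for all $j_0\leq j<l$. For these $j$, condition (R4) gives $W_j=W_{l-1}\cap K_j^\perp$, where $W_{l-1}$ is a hyperplane of $W_l$. By Lemma~\ref{redundant}, on $\Omega_l$ the conditions $\dim(\Lambda\cap W_j)\geq j$ for $j_0\leq j<l$ follow from the other conditions.

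Refine the chain in (R1) to a complete isotropic flag $I_\bullet$ in $W_l$, where $\dim I_c=c$. Its largest member has dimension $\lfloor(d_l+r_l)/2\rfloor\geq\rho_l+l$. For $j_0\leq j<l$, let $c_j$ be the free integer with $\rho(c_j)=\rho_l+l-j$. Then $c_j\leq\rho_l+l-j+s<\rho_l+l$. Replace $W_j$ by
\[
W'_j=W_l\cap I_{c_j}^\perp.
\]
This subspace has radical $I_{c_j}$, and its invariants are $\rho'_j=\rho_l+l-j$ and $e'_j=e_l$. If $j_0>s+1$, the minimality of $j_0$ gives $\rho_{j_0-1}>\rho'_{j_0}$. It follows that the new subspaces form a chain satisfying (R1)--(R3) and Lemma~\ref{numerical}(2).

By Lemma~\ref{redundant}, the new conditions are also redundant on $\Omega_l$. The old and new loci $\Sigma$ therefore agree on $\Omega_l$, and $X$ is a component of the new one. From now on $W_\bullet$ denotes the new chain.

\smallskip
\noindent Step 2. If $e_j\geq3$ whenever $\rho_j>0$, we are done by \eqref{free}, Lemma~\ref{numerical} and Theorem~\ref{main-2}. Otherwise, let $l$ now denote the largest index with $\rho_l>0$ and $e_l=2$. The subspace $W_l$ was not changed in Step 1, since each changed subspace has the same value of $e$ as a later one with positive $\rho$. So $X$ meets $\Omega_l$.

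For $s<j\leq l$, we have
\[
e_l-e_j=(d_l+r_l-d_j-r_j)+2(\rho_j-\rho_l-l+j).
\]
Both summands are nonnegative and $e_j\geq2$, so both vanish. Hence $W_j=W_l\cap K_j^\perp$. By Lemma~\ref{redundant}, the conditions with $s<j<l$ are redundant on $\Omega_l$. We may therefore replace each of these $W_j$ by $W_l$. The resulting weakly increasing chain satisfies (B), and $X$ is still a component of $\Sigma(W_\bullet)$.

Choose a component $Y_0$ of $Y(W_\bullet)$ with $\pi(Y_0)=X$. At a general point of $Y_0$, the isotropic subspace $\Lambda_l+K_l$ has dimension $\rho_l+l=(d_l+r_l)/2$. So it is a maximal isotropic subspace of $W_l$. Such subspaces form two families, and we call the family containing $\Lambda_l+K_l$ {\em positive}.

\smallskip
\noindent Step 3. We construct the set $Y^+$ of Proposition~\ref{project}. Write $x=x_l$. Let $B$ parameterize chains
\[
K_l\subset T_{x+1}\subset\cdots\subset T_s\subset T,
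\]
where $T_i\subseteq W_i$ has dimension $\rho_l+i$, and $T$ is a positive maximal isotropic subspace of $W_l$. By \eqref{free}, such chains exist. The variety $B$ is a tower of projective bundles followed by a bundle of spinor varieties, so it is smooth, projective and irreducible. Put $T_i=W_i$ for $i\leq x$, and $T_i=T$ for $s<i\leq l$.

Let $\widetilde A_0$ parameterize a point of $B$ together with linearly independent vectors $v_i\in T_i$ for $i\leq l$. Let $A_0$ be its image in the space of linearly independent $l$-tuples. The map $\widetilde A_0\to A_0$ is proper. It is birational, because at a general point $T_i=K_l+\operatorname{span}(v_1,\dots,v_i)$ for $x<i\leq s$ and for $i=l$.

Choose a nondegenerate subspace $V_0\subseteq V$ in which $W_l$ is the orthogonal complement of $K_l$. Then $A_0$ is the bundle of frames over an irreducible closed variety of isotropic flags in $V_0$. That variety is stable under a Borel subgroup of $SO(V_0)$ fixing $K_l,W_1,\dots,W_s$, so it is a Schubert variety. Hence $A_0$ has rational singularities.

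On the open set where $v_{x+1},\dots,v_l$ are independent modulo $K_l$, the equations indexed by $(i,j)\in E$ with $j\leq l$ have independent differentials. Indeed, those with second index $j$ have independent differentials with respect to $v_j$, and they involve no later vector. On this open set, $A_0$ is the open and closed part of their zero scheme on which $K_l+\operatorname{span}(v_1,\dots,v_l)$ is positive. In particular, $A_0$ has the expected dimension of $Z(W_1,\dots,W_l)$.

Let $A$ be the set of linearly independent tuples in $A_0\times W_{l+1}\times\cdots\times W_k$. Let $Z^+\subset A$ be defined by the equations indexed by $(i,j)\in E$ with $j>l$. The variety $\widetilde A_0$ gives a resolution of $A$ that is smooth over $B$. On its fiber over $T_\bullet\in B$, these equations cut out $Z(W^T_\bullet)$, where
\[
W^T_\bullet=(T_1\subseteq\cdots\subseteq T_l\subset W_{l+1}\subset\cdots\subset W_k).
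\]
This chain has $l$ isotropic members and satisfies (R1). For $j>l$, the numbers $x_j$, $\rho_j$ and $e_j$ are the same as for $W_\bullet$. In particular, the equations we have imposed are exactly those indexed by $E(W^T_\bullet)$.

Hypothesis (1) of Lemma~\ref{numerical} holds for $W^T_\bullet$ by the maximality of $l$, and (2) holds by Step 1. Hypothesis (3) holds for $i\leq x$ by \eqref{free}. For $i>x$, it holds because $\dim T_i-i\geq\rho_l>\rho_j$. So $W^T_\bullet$ satisfies (A). By Proposition~\ref{frames} and Lemma~\ref{descent}, $Z^+$ has rational singularities and is pure of the expected dimension of $Z(W_\bullet)$.

Let $Y^+\subseteq Y(W_\bullet)$ be the corresponding scheme of flags. The schemes $Y^+$ and $Y(W_\bullet)$ agree on the open subset of $Y(W_\bullet)$ where $\Lambda_l+K_l$ is maximal isotropic and positive. Therefore $Y(W_\bullet)$ is generically reduced along $Y_0$, and $Y_0$ is an irreducible component of $Y^+$. Since $Y^+$ is normal, $Y_0$ is a connected component of $Y^+$, and it has rational singularities.

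\smallskip
\noindent Step 4. Let $S$ be a component of $Y(\widehat W_\bullet)$ containing $Y_0$. It remains to show that $S\cap Y(W_\bullet)\subseteq Y^+$ as sets. Since $W_{s+1}=W_l$, Notation~\ref{enlarge} gives $\widehat W_i=W_i+\Gamma_l$ for $x<i\leq l$. For $i\leq s$ this is the definition, and for $i>s$ it holds because both sides have dimension $n-r_l$. Hence $\widehat W_l/\Gamma_l$ is isometric to $W_l/K_l$, compatibly with the subspaces defined by the $W_i$.

The condition that $\Lambda_l$ maps onto a positive maximal isotropic subspace of this quotient is open on $S$. It holds at a general point of $Y_0$, and hence at a general point of $S$. At such a point there is a chain $T_\bullet\in B$ with
\[
\Lambda_i\subseteq T_i+\Gamma_l\qquad(x<i\leq l).
\]
Since $B$ is projective, such a chain exists at every point of $S$. If the point also lies in $Y(W_\bullet)$, then $\Lambda_i\subseteq(T_i+\Gamma_l)\cap V=T_i$, so the point lies in $Y^+$. Proposition~\ref{project} now shows that $X$ has rational singularities.
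\end{proof}

We close with an example showing that the hypotheses of both theorems are needed.

\begin{example}\label{ex:nonnormal}
Let $k=2$ and $s=0$. Suppose that $W_1$ and $W_2$ have the same one-dimensional radical $K$, and that $d_1=4$. Then $\delta_1=4=\rho_{12}+w_{12}$.

If $d_2=5$, then (R1)--(R4) hold, and $\Sigma(W_\bullet)$ is the variety of lines on a cone over a smooth quadric surface. It has two components, one for each ruling, and they meet along the lines through the vertex. Each component has rational singularities by Theorem~\ref{main-1}. This is the simplest case in which Steps 3 and 4 are needed.

If $d_2=6$, then (R1)--(R3) and (B) hold, and (A) holds with weak inequalities. However, (R4) fails. Let $\widetilde X$ parameterize triples $(\ell,\Pi,\Lambda)$, where $\ell\subset W_1/K$ is an isotropic line, $\Pi\subset W_2/K$ is an isotropic plane containing $\ell$, and $\Lambda$ is a plane in the preimage of $\Pi$. Then $\widetilde X$ is a $\mathbb P^2$-bundle over a smooth conic bundle over a conic. It maps birationally onto the closure $X$ of $\Sigma(W_\bullet)\cap\Omega_2$.

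Let $v\in W_2$ be a general isotropic vector. The fiber over $\Lambda=K+\CC v$ consists of two points, given by the two isotropic lines of $W_1/K$ orthogonal to $v$. By Zariski's Main Theorem, $X$ is not normal.
\end{example}

\end{document}
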